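# Counting Small Induced Subgraphs with Edge-monotone Properties: A Direct Reduction from Cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döring, Marx, and Wellnitz [STOC 2024] proved that counting the $k$-vertex induced subgraphs with a nontrivial edge-monotone property is #W[1]-hard. They also derived from the Exponential Time Hypothesis (ETH) a lower bound of order $\sqrt{\log k}/\log\log k$ on the exponent of the running time. We give a short, self-contained proof of their theorem, with exponent $\Omega(\sqrt k)$. The proof evaluates the property on one disjoint union of cliques, and either answer leads to a reduction from #Clique by a single inclusion-exclusion formula. Prime powers $k$ need no separate treatment. One more lemma recovers the known exponent $\Omega(k)$.

## 1 Introduction

How hard is it to count the small vertex sets of a graph that induce a pattern of a given kind? Jerrum and Meeks [JM15] formalized this question as follows. A *graph property* is a computable, isomorphism-invariant function $\Phi$ from graphs to $\{0,1\}$. In the problem $\#\mathrm{IndSub}(\Phi)$, we receive an $n$-vertex graph $G$ and a parameter $k$, and we must compute

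$$\#\mathrm{IndSub}((\Phi,k)\to G):=\sum_{X\subseteq V(G),\ |X|=k}\Phi(G[X]).$$

The property $\Phi$ is *nontrivial on $k$* if it takes both values on $k$-vertex graphs, and *nontrivial* if this happens for infinitely many $k$. It is *edge-monotone* if deleting edges preserves it.

We prove the main theorem of Döring, Marx, and Wellnitz [DMW24] in the following stronger form.

**Main Theorem 1.** *Let $\Phi$ be an edge-monotone graph property.*

1. *If $\Phi$ is nontrivial, then $\#\mathrm{IndSub}(\Phi)$ is #W[1]-hard.*
2. *Let $\Phi$ be nontrivial on $k\ge3$, and let $\beta\ge2$. If $\#\mathrm{IndSub}((\Phi,k)\to G)$ can be computed in time $O(n^\beta)$, then cliques of size $\lceil\sqrt k/3\rceil$ can be counted in time $O(n^\beta)$.*
3. *ETH implies that the following holds for an absolute constant $\gamma>0$. Whenever $\Phi$ is nontrivial on $k\ge 3$, an algorithm that reads its whole input cannot compute $\#\mathrm{IndSub}((\Phi,k)\to G)$ in time $O(n^{\gamma\sqrt k})$.*

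For $k\ge3$ we have $\sqrt{\log k}/\log\log k\le\sqrt k/\log\log3$. So item 3 contains the bound of [DMW24], with the constant $\gamma\log\log 3$.

Recent preprints refute ETH; see [MIT26] for an account. We make no use of this. Item 2 gives the quantitative content of the theorem without any hypothesis, and we derive item 3 from it.

The second main theorem of [DMW24] gives a linear exponent when $k$ is a power of a fixed prime. It was extended to all $k$ in [CN25, DMW25]. Our method yields this extension too.

**Main Theorem 2.** *Item 2 of Main Theorem 1 holds with cliques of size $\lceil k/6\rceil$, and item 3 holds with $O(n^{\gamma k})$ for a suitable absolute constant $\gamma>0$.*

### 1.1 Prior Work

We list the closest results in chronological order, along with what we take from them.

**(a)** Rivest and Vuillemin [RV76] proved that nontrivial monotone graph properties require $\Omega(k^2)$ edge queries. They treat powers of two by repeatedly doubling cliques, and they reach the other values of $k$ by induction. The parity count in Lemma 4.1 is theirs. So is the doubling of cliques, which we use only for Main Theorem 2. Restricting a graph property to the edges between two vertex sets is also a standard step in this literature.

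**(b)** Dörfler, Roth, Schmitt, and Wellnitz [DRSW22] applied the parity count to $\#\mathrm{IndSub}(\Phi)$. They obtained hardness when $\Phi$ distinguishes $K_{q,q}$ from the edgeless graph for infinitely many prime powers $q$. Our encoding of cliques as bicliques is a variant of theirs.

**(c)** The proof in [DMW24] handles prime powers $k$ with difference graphs over finite fields and with Sylow groups. It treats general $k$ by studying unions and joins of such graphs, and it relies on lower bounds for patterns of large treewidth. The same authors later gave a simpler proof with a linear exponent [DMW25]. That proof keeps the Sylow groups and a reduction to the prime-power case.

**(d)** Independently, Curticapean and Neuen [CN25] obtained the linear exponent by the simplest earlier proof that we know. They expand the problem into subgraph counts and represent this expansion by a polynomial. By adapting [RV76] and work of Dodis and Khanna [DK99], they find a term that contains a large biclique. Hardness then follows through colorful subgraph counting. Inclusion-exclusion over colors, which we use in Lemma 4.2, is standard in such reductions. Both [CN25] and [DMW25] also cover modular counting, which we do not consider.

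**(e)** Curticapean and Liu [CL26] study properties defined by automorphism groups. They reduce from #Clique by fixing a background graph and letting only the edges of a clique vary. Our switches are a bipartite analogue of their scaffolds.

### 1.2 High-level Ideas

The theorems above are known, and our contribution is the proof. It has three steps.

1. **Two partitions.** Arrange the $k$ vertices in rows and columns, and turn each row into a clique. If this graph satisfies $\Phi$, then joining all rows to each other destroys $\Phi$. Otherwise, start from the edgeless graph; now joining all columns to each other destroys $\Phi$.
2. **Trimming.** In both cases, $\Phi$ fails at the moment when two particular parts are joined. By monotonicity, we may trim these two parts to any smaller size $q$. We choose a power of two.
3. **One formula.** A signed sum of oracle answers now equals the number of cliques times a known factor. A parity count shows that the factor is nonzero.

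The simplification comes from the first two steps, which we have not seen used for this problem. We impose the power of two only *after* locating the place where $\Phi$ changes, so the arithmetic of $k$ never matters. Main Theorem 1 therefore needs no prime-power case, no doubling, and no induction on $k$.

The third step condenses the known reductions into one identity. It requires no subgraph expansion, polynomial representation, treewidth, or intermediate problem.

## 2 Technical Overview

Let $[k]=\{1,\dots,k\}$. For disjoint vertex sets $A$ and $B$, let $AB$ be the set of all pairs $\{a,b\}$ with $a\in A$ and $b\in B$. We write $R+S$ for the graph $R$ with the edges in $S$ added.

**Switches.** A *rotation* of a vertex set $A$ in a graph $R$ is an automorphism of $R$ that permutes $A$ in a single cycle and fixes every other vertex.

**Definition 2.1.** A *$q$-switch* for $(\Phi,k)$ consists of a graph $R$ on $[k]$ and disjoint $q$-element sets $A,B\subseteq[k]$ such that

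- $R$ has no edge between $A$ and $B$,
- both $A$ and $B$ have a rotation in $R$, and
- $\Phi(R)=1$ and $\Phi(R+AB)=0$.

For example, let $\Phi$ be "has an isolated vertex". We obtain a switch by making $[k]\setminus B$ a clique and leaving the vertices of $B$ isolated. In Section 4, we show that a $q$-switch lets us count cliques of size up to $q$, provided that $q$ is a power of two.

**Unions and Joins.** We write $F_1\uplus\dots\uplus F_m$ for the disjoint union of graphs. The *join* $F_1\vee\dots\vee F_m$ additionally has all edges between different $F_i$.

**Definition 2.2.** A graph is *$q$-rotatable* if it has at least $q$ vertices and every set of $q$ vertices has a rotation.

The clique $K_r$ and the edgeless graph $\mathrm{IS}_r$ are $q$-rotatable for all $r\ge q$. Main Theorem 1 uses no other examples. In Section 5, we obtain a switch from any $q$-rotatable graphs whose union satisfies $\Phi$ and whose join does not. Sections 6 and 7 exhibit such graphs.

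## 3 Additional Preliminaries

All graphs are finite and simple. We say that $F'$ *contains* $F$ if $F$ is isomorphic to a spanning subgraph of $F'$. In this case, $\Phi(F)=0$ implies $\Phi(F')=0$ for edge-monotone $\Phi$. In particular, if such a $\Phi$ is nontrivial on $k$, then $\Phi(\mathrm{IS}_k)=1$ and $\Phi(K_k)=0$.

The problem #Clique asks for the number of $\ell$-cliques in an $n$-vertex graph. A problem is *#W[1]-hard* if, with an oracle for it, #Clique can be solved in time $f(\ell)n^{O(1)}$ using queries of parameter at most $f(\ell)$, for some computable $f$. ETH asserts that, for some $\varepsilon>0$, 3-SAT on $N$ variables has no $O(2^{\varepsilon N})$-time algorithm.

## 4 Switches and Cliques

Throughout this section, let $q$ be a power of two and let $(R,A,B)$ be a $q$-switch for $(\Phi,k)$.

**Lemma 4.1** (after [RV76])**.** *The following integer is odd:*

$$c:=\sum_{J\subseteq AB}(-1)^{|J|}\,\Phi\big(R+(AB\setminus J)\big).$$

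*Proof.* Modulo 2, the integer $c$ is the number of sets $S\subseteq AB$ with $\Phi(R+S)=1$. A rotation of $A$ and a rotation of $B$ generate a group of $q^2$ automorphisms of $R$. This group acts on the sets $S$, and $\Phi(R+S)$ is constant on each orbit.

Every orbit size divides $q^2$, so it is even or equal to 1. The group is transitive on $AB$, so the only fixed sets are $\varnothing$ and $AB$. Hence $c\equiv\Phi(R)+\Phi(R+AB)=1\pmod 2$. ∎

**Lemma 4.2.** *Given the switch, an integer $1\le\ell\le q$, and a graph $G$ with $n\ge1$ vertices, we can count the $\ell$-cliques of $G$ in time $f(k)n^2$ with an oracle for $\#\mathrm{IndSub}((\Phi,k)\to\cdot\,)$. Here $f$ is computable, and we make $2^{k+q^2}$ queries on graphs with at most $kn$ vertices.*

*Proof.* Write $A=\{a_1,\dots,a_q\}$ and $B=\{b_1,\dots,b_q\}$. We build a graph $G^*$ on $[k]\times V(G)$. First, connect $(u,x)$ and $(v,y)$ whenever $\{u,v\}$ is an edge of $R+AB$. Then, for $i,j\le\ell$, keep the edge between $(a_i,x)$ and $(b_j,y)$ only if

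$$i=j\text{ and }x=y,\qquad\text{or}\qquad i\ne j\text{ and }\{x,y\}\in E(G).$$

Give the vertex $(u,x)$ the color $u$, and give an edge between $(u,x)$ and $(v,y)$ the color $\{u,v\}$. Consider the set of colors $C:=[k]\cup AB$. For $J\subseteq C$, let $G^*-J$ arise by deleting all vertices and edges whose color lies in $J$. We claim that

$$\sum_{J\subseteq C}(-1)^{|J|}\,\#\mathrm{IndSub}\big((\Phi,k)\to G^*-J\big)=c\cdot\ell!\cdot n^{k-2\ell}\cdot\#\{\ell\text{-cliques of }G\}.\tag{1}$$

The lemma follows from (1), because $c\ne0$ by Lemma 4.1.

To prove (1), we determine what each $k$-element set $X\subseteq V(G^*)$ contributes to the left side. Suppose that some color of $C$ does not occur in $G^*[X]$. Adding this color to $J$ or removing it from $J$ changes only the sign of the term for $X$. So $X$ contributes 0.

Now suppose that every color of $C$ occurs in $G^*[X]$. Then $X$ has exactly one vertex $(u,x_u)$ of each color $u\in[k]$, and the coloring is an isomorphism from $G^*[X]$ to $R+AB$. The set $X$ survives in $G^*-J$ exactly when $J\subseteq AB$, and then it induces a copy of $R+(AB\setminus J)$. So $X$ contributes $c$.

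Finally, a choice $(x_u)_{u\in[k]}$ produces every color of $C$ if and only if $x_{a_i}=x_{b_i}$ for all $i\le\ell$ and the vertices $x_{a_1},\dots,x_{a_\ell}$ are pairwise adjacent in $G$. The other $k-2\ell$ coordinates are free. Thus each $\ell$-clique of $G$ accounts for exactly $\ell!\,n^{k-2\ell}$ such sets $X$. ∎

## 5 Switches from Unions and Joins

**Lemma 5.1.** *Let $\Phi$ be edge-monotone, and let $F_1,\dots,F_m$ be $q$-rotatable graphs with $k$ vertices in total. If*

$$\Phi(F_1\uplus\dots\uplus F_m)=1\quad\text{and}\quad\Phi(F_1\vee\dots\vee F_m)=0,$$

*then $(\Phi,k)$ has a $q$-switch.*

*Proof.* Place $R_0:=F_1\uplus\dots\uplus F_m$ on the vertex set $[k]$, and call the sets $V(F_i)$ *parts*. Join the pairs of parts one pair at a time. At some step $\Phi$ drops from 1 to 0. This gives a graph $R_1$ and two parts $P,Q$, not yet joined, with

$$\Phi(R_1)=1\quad\text{and}\quad\Phi(R_1+PQ)=0.$$

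Next, starting from $R_1$, join the vertices of $P$ to $Q$ one vertex at a time. By monotonicity, the values of $\Phi$ along the way read $1,\dots,1,0,\dots,0$. As $|P|\ge q$, some $q$ consecutive steps include the drop. Let $A$ be the vertices handled in these steps, and let $A_0$ be those handled earlier. For $R_2:=R_1+A_0Q$, we get

$$\Phi(R_2)=1\quad\text{and}\quad\Phi(R_2+AQ)=0.$$

In the same way, starting from $R_2$, join the vertices of $Q$ to $A$ one at a time. We obtain disjoint sets $B_0,B\subseteq Q$ with $|B|=q$ such that $R:=R_2+AB_0$ satisfies

$$\Phi(R)=1\quad\text{and}\quad\Phi(R+AB)=0.$$

By construction, $R$ has no edge between $A$ and $B$. Since the $F_i$ are $q$-rotatable, $A$ and $B$ have rotations in $R_0$. Both rotations map every part, and each of $A_0$, $A$, and $B_0$, to itself. We obtained $R$ from $R_0$ only by joining such sets, so both rotations are automorphisms of $R$. ∎

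## 6 Main Result 1: #W[1]-hardness via Two Partitions

**Lemma 6.1.** *Let $q\ge1$, and let $\Phi$ be edge-monotone and nontrivial on $k\ge2q^2$. Then $(\Phi,k)$ has a $q$-switch.*

*Proof.* Cut $[k]$ into intervals whose lengths lie between $q$ and $2q$, and call them *rows*. Call the residue classes modulo $2q$ *columns*. Every row and every column has at least $q$ elements, and no two elements of a row lie in the same column. Let $H$ be the disjoint union of the cliques on the rows.

- If $\Phi(H)=1$, apply Lemma 5.1 to the cliques on the rows. Their union is $H$ and their join is $K_k$.
- If $\Phi(H)=0$, apply Lemma 5.1 to the edgeless graphs on the columns. Their union is $\mathrm{IS}_k$ and their join contains $H$. ∎

*Proof of Main Theorem 1.* For item 1, let $(G,\ell)$ be an instance of #Clique, and let $q$ be the least power of two with $q\ge\ell$. Search for the first $k\ge2q^2$ on which $\Phi$ is nontrivial. By Lemma 6.1, exhaustive search then finds a $q$-switch for $(\Phi,k)$. Both $k$ and the time spent so far are computable functions of $\ell$. Lemma 4.2 completes the reduction.

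For item 2, let $q$ be the largest power of two with $2q^2\le k$. Then $8q^2>k$, so $q\ge\ell:=\lceil\sqrt k/3\rceil$. As $k$ is fixed, Lemmas 6.1 and 4.2 count $\ell$-cliques in time $O(n^2+(kn)^\beta)=O(n^\beta)$.

For item 3, consider an algorithm that reads its whole input and runs in time $O(n^\beta)$. Reading dense graphs forces $\beta\ge2$. Item 2 and the standard lower bound for cliques (Lemma A.1, with its absolute constant $\delta$) give $\beta\ge\delta\sqrt k/3$. So we may take $\gamma:=\delta/4$. ∎

## 7 Main Result 2: Linear Bounds for Every $k$

For a linear bound, we apply Lemma 5.1 to the doubling cliques of [RV76]. One extra part absorbs the remainder of $k$ modulo $q$.

**Lemma 7.1.** *Let $q$ be a power of two, and let $\Phi$ be edge-monotone and nontrivial on $k\ge3q$. Then $(\Phi,k)$ has a $q$-switch.*

*Proof.* Write $k=sq+z$ with $s\ge2$ and $q\le z<2q$. Set $Z:=K_z$ if $\Phi(K_z\uplus\mathrm{IS}_{sq})=1$, and set $Z:=\mathrm{IS}_z$ otherwise.

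For a divisor $t$ of $q$, let $D_t$ be the disjoint union of $q/t$ copies of $K_t$. This graph is $q$-rotatable: take its cliques to be the residue classes modulo $q/t$ in $\mathbb Z_q$, and use $x\mapsto x+1$. Let $U_t$ be the disjoint union, and $W_t$ the join, of $Z$ and $s$ copies of $D_t$.

By the choice of $Z$, we have $\Phi(U_1)=1$. Let $t$ be the largest divisor of $q$ with $\Phi(U_t)=1$. By Lemma 5.1, it suffices to show that $\Phi(W_t)=0$.

- Suppose that $t<q$. Then $2t$ divides $q$, so each copy of $D_t$ has an even number of cliques. For each $i$ modulo $s$, pair the second half of the cliques in copy $i$ with the first half of the cliques in copy $i+1$. Each pair forms a $K_{2t}$ in $W_t$. Hence $W_t$ contains $U_{2t}$, which violates $\Phi$.
- Suppose that $t=q$, so that $W_t=Z\vee K_{sq}$. If $Z=K_z$, then $W_t=K_k$. Otherwise $K_z\uplus\mathrm{IS}_{sq}$ violates $\Phi$, and $W_t$ contains this graph because $z\le sq$. ∎

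*Proof of Main Theorem 2.* Let $q$ be the largest power of two with $3q\le k$. Then $q\ge\lceil k/6\rceil$. We argue as for items 2 and 3 above, with Lemma 7.1 in place of Lemma 6.1 and with $\gamma:=\delta/7$. ∎

## A ETH and Cliques of Fixed Size

We use one external result, and only for the statements about ETH. By [IPZ01], ETH implies that there is a $\delta>0$ such that 3-colorability of $N$-vertex graphs cannot be decided in time $O(3^{\delta N})$. The next lemma is the textbook consequence [CFK+15, Theorem 14.21], stated for a fixed clique size.

**Lemma A.1.** *Assume ETH, and fix $\ell\ge1$ and $\beta\ge2$. If $\ell$-cliques can be counted in time $O(n^\beta)$, then $\beta\ge\delta\ell$.*

*Proof.* Given an $N$-vertex graph, split its vertices into $\ell$ groups of size at most $\lceil N/\ell\rceil$. Form a new graph with one vertex for each proper 3-coloring of each group. Connect two colorings of different groups if their union is proper.

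The new graph has $O(3^{N/\ell})$ vertices, and its $\ell$-cliques correspond to the proper 3-colorings of the input. So we can decide 3-colorability in time $3^{\beta N/\ell}N^{O(1)}$. If $\beta<\delta\ell$, this is $O(3^{\delta N})$, a contradiction. ∎
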